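# Covering and pairwise generating the symmetric groups: the exact values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the determination of the least number σ(Sₙ) of proper subgroups whose union is the symmetric group Sₙ. The open cases were the even degrees n ≥ 16 not divisible by 3. We also determine, for all large even n, the largest size ω(Sₙ) of a set of permutations any two of which generate Sₙ. For large n, the two numbers are equal if and only if n is odd or divisible by 3.

## 1. Introduction

For a finite noncyclic group G, let σ(G) be the least number of proper subgroups whose union is G. Let ω(G) be the largest size of a subset in which any two distinct elements generate G. A proper subgroup contains at most one element of such a subset, so ω(G) ≤ σ(G).

For even n we write throughout

$$h=n/2,\qquad k=\lfloor n/3\rfloor,\qquad b_i=\binom ni,\qquad N=\tfrac12\binom nh .$$

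### Previous results

The study of σ(Sₙ) goes back to Cohn [5].

- For odd n ≥ 3, $\sigma(S_n)=2^{n-1}$. This is due to Maróti [14], and for n = 9 to Kappe, Nikolova-Popova and Swartz [10].
- For n ≥ 24 divisible by 6, Swartz [17] proved that $\sigma(S_n)=N+\sum_{i=0}^{k-1}b_i$. He also settled n = 18.
- The even degrees n ≤ 14 were settled individually in [1, 5, 10, 15].
- For large odd n, Blackburn [4] proved that $\omega(S_n)=2^{n-1}$. Stringer [16] extended this to all odd n ≥ 17.
- For even n, Maróti [14] proved that σ(Sₙ) ∼ N. Fumagalli, Garonzi and Maróti [8] proved that ω(Sₙ) ≥ N for large even n.

Thus in the remaining large even degrees it was known that

$$N\le\omega(S_n)\le\sigma(S_n)\le N+\sum_{i=0}^k b_i .$$

The term i = 0 counts Aₙ. It is omitted from the corresponding display in [8], which does not affect the asymptotics there. That paper identifies permutations with three cycles as the main obstacle to finding the exact values.

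### New results

**Theorem A.** *Let n ≥ 16 be even and not divisible by 3. Then*

$$\sigma(S_n)=N+\sum_{i=0}^{k}b_i-\begin{cases}0&n\equiv2\pmod 6,\\ b_{k-1}&n\equiv4\pmod6,\ n\ne22,\\ b_6+b_2&n=22.\end{cases}$$

Together with the results above, this determines σ(Sₙ) for every n. The first new values are σ(S₁₆) = 11500, σ(S₂₀) = 152838 and σ(S₂₂) = 558472.

**Theorem B.** *Let n = 3k + r be even and sufficiently large, where r ∈ {0,1,2}. Then*

$$\omega(S_n)=N+\sum_{i=0}^{k-r-1}b_i+t_n,\qquad t_n=\begin{cases}0&r=0,\\ \lfloor (b_{k-1}+b_k)/2\rfloor&r=1,\\ b_k+\lfloor 2(b_{k-2}+b_{k-1})/3\rfloor&r=2.\end{cases}$$

Comparing the formulas, and using [4, 17], gives the following.

**Corollary.** *For sufficiently large n, ω(Sₙ) = σ(Sₙ) if and only if n is odd or divisible by 3.*

We do not compute the threshold in Theorem B. No computer calculations are used. The classification of finite simple groups enters the proofs only through the results quoted from [12, 13].

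### Method

Our starting point is the minimality test of Garonzi, Kappe and Swartz [9, Lemma 5.1], which refines tests in [14, 17]. One puts weights on conjugacy classes of elements so that every maximal subgroup H receives total weight c(H) ≤ 1. The total weight is then a lower bound for σ.

Such a bound also applies to fractional covers. Section 5 shows that for large n ≡ 2, 4 (mod 6) there are fractional covers of weight less than σ(Sₙ), so the test cannot prove Theorem A as it stands. We strengthen it by averaging over the conjugates of a whole configuration of elements and subgroups. The configurations are inspired by Katona's circle method [11] and the weighted averaging of Frankl and Kupavskii [7].

For Theorem B we round an optimal fractional packing using Baranyai's theorem. We then apply the Local Lemma, following [4, 8].

## 2. Preliminaries

From now on n ≥ 16 is even, and Sₙ acts on a set Ω. Fixed points count as cycles. For 1 ≤ i ≤ k we have $b_{i-1}/b_i=i/(n-i+1)<1/2$. Hence

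$$b_{j-1}<\tfrac12 b_j\quad\text{and}\quad\sum_{i<j}b_i<b_j\qquad(1\le j\le k).\tag{1}$$

For a nonempty proper subset B of Ω, let $X_B$ be the stabilizer of the unordered partition {B, Ω∖B}. For 1 ≤ j ≤ h, *layer j* is the conjugacy class $\{X_B:|B|=j\}$. It has $b_j$ members if j < h, and N members if j = h.

Call a maximal subgroup of Sₙ *residual* if it is neither Aₙ nor one of the $X_B$. A residual subgroup is either primitive or the stabilizer of a partition into d equal blocks, where 3 ≤ d ≤ h.

Call a triple of positive integers with sum n *good* if its entries are not all even and none equals h. A good triple has exactly two odd entries.

**Lemma 1.**

(a) *An n-cycle lies in exactly one subgroup $X_E$, and this subgroup is in layer h.*

(b) *A permutation with three cycles, on sets B, C, D whose sizes form a good triple, lies in $X_B,X_C,X_D$ and in no other $X_E$.*

(c) *A permutation with two cycles, of odd lengths a < n − a, lies in exactly one $X_E$, and this subgroup is in layer a.*

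(d) *An odd permutation lying in no member of layer h has an odd number of cycles, at least two of which have odd length. It has no cycle of length h.*

*Proof.* A permutation g lies in $X_E$ if and only if E is a union of cycles of g, or g interchanges E and its complement. A set of the second kind exists if and only if all cycles of g have even length, and it consists of alternate points of each cycle. Since n is even, g is odd exactly when it has an odd number of cycles, and the number of cycles of odd length is always even. All four statements follow. ∎

**Lemma 2.** *A residual subgroup that is not the stabilizer of a partition into three blocks has order at most*

$$M_n:=\max\{2^h\,h!,\ 24\,\Gamma(h/2+1)^4\}.$$

*Moreover, $M_n<h!^2/h^3$ for n ≥ 20.*

*Proof.* By Maróti [13, Corollary 1.1], a primitive subgroup of Sₙ not containing Aₙ has order less than $50n^{\sqrt n}$. For n ≥ 16 we have $50n^{\sqrt n}\le50\cdot2^n\le2^hh!$.

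The stabilizer of a partition into d equal blocks has order $e^{\varphi(d)}$, where

$$\varphi(d)=dF(n/d)+F(d),\qquad F(x)=\log\Gamma(x+1).$$

Since F is convex, so is φ. Its maximum on [4, h] is therefore attained at an endpoint. This proves the first assertion.

Convexity also gives $\Gamma(h/2+1)^2\le\lfloor h/2\rfloor!\,\lceil h/2\rceil!$. So the second assertion follows from

$$2^hh^3<h!\qquad\text{and}\qquad 24h^3<\binom h{\lfloor h/2\rfloor}^2 .$$

Both inequalities hold for h = 10. They persist because increasing h by one multiplies h³ by at most 1.331 and the binomial coefficient by at least 3/2. ∎

Let z(g) be the order of the centralizer of g in Sₙ. Then z(g) = n for an n-cycle, and z(g) ≤ 2(n/3)³ if the cycle type of g is a good triple.

## 3. Certificates

A *certificate* in a finite group G consists of:

- a set 𝒦 of subgroups K, each with a *price* w(K) ≥ 0;
- a list of *test elements* g, each with a *penalty* p(g) ≥ 0.

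If we *buy* a subset ℐ ⊆ 𝒦, the *cost* is the total price of ℐ plus the total penalty of the tests lying in no member of ℐ. The certificate *has value T* if every ℐ has cost at least T.

For a subgroup H of G define

$$c(H)=\sum_{K\in\mathcal K}w(K)\Pr(K^x=H)+\sum_g p(g)\Pr(g^x\in H\text{ and }H\notin\mathcal K^x),$$

where x is a uniformly random element of G.

**Lemma 3.** *If the certificate has value T, then every family 𝒞 of subgroups covering G satisfies $\sum_{H\in\mathcal C}c(H)\ge T$.*

*Proof.* Fix x and buy $\mathcal I=\{K\in\mathcal K:K^x\in\mathcal C\}$. If a test g lies in no member of ℐ, then any member of 𝒞 containing $g^x$ lies outside $\mathcal K^x$, and there is at least one such member. Hence

$$\sum_{K\in\mathcal K:\,K^x\in\mathcal C}w(K)+\sum_gp(g)\,\bigl|\{H\in\mathcal C\setminus\mathcal K^x:g^x\in H\}\bigr|\ge T.$$

Now average over x. ∎

The function c is constant on each conjugacy class 𝒳 of subgroups. Its value there is L(𝒳)/|𝒳|, where the *load* of 𝒳 is

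$$L(\mathcal X)=\sum_{K\in\mathcal K\cap\mathcal X}w(K)+\sum_gp(g)\,\bigl|\{H\in\mathcal X\setminus\mathcal K:g\in H\}\bigr|.\tag{2}$$

We may apply Lemma 3 to several certificates separately and add the results. Their values, loads and functions c then add.

A *simple* certificate has 𝒦 = ∅ and a single test. Its value is the penalty of that test. The weightings in [9] correspond to sums of simple certificates.

## 4. Proof of Theorem A

Let s be the number on the right-hand side of Theorem A.

### 4.1. Covers of size s

Take Aₙ, layer h, and the following further layers.

- If n = 3k + 2, take layers 1, …, k.
- If n = 3k + 1 and n ≠ 22, take layers 1, …, k − 2 and k.
- If n = 22, take layers 1, 3, 4, 5, 7.

This gives s subgroups. Suppose that g lies in none of them. By Lemma 1(d), g has at least three cycles, at least two of odd length and none of length h.

In the first case, some cycle has length at most k, a contradiction.

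In the second case k is odd. So g has two cycles of length at least k + 2 and a third of length at least k − 1. These occupy more than n points, a contradiction.

In the third case g has two cycles of odd length at least 9. The remaining points form an invariant set of size 2 or 4. Size 4 is excluded by layer 4. Size 2 forces the lengths to be 9 and 11 = h, which is also excluded.

Hence σ(Sₙ) ≤ s.

### 4.2. Reduction of the lower bound

In Sections 4.3 and 4.4 we prove the following.

**Proposition 4.** *There are certificates of total value s − 1 − N such that:*

1. *all priced subgroups lie in layers below h, and all tests have good cycle type;*
2. *for j < h the total load of layer j is at most $b_j$, with strict inequality for j = h − 2 and j = h − 1;*
3. *the total penalty is less than $4b_k$;*
4. *if n = 16, the tests of type (4,5,7) have total penalty 7280, and the other tests have total penalty 7248.*

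Assume this. Add the simple certificate consisting of an n-cycle with penalty N. The total value is now s − 1. Let c be the sum of the associated functions.

All tests are odd permutations, so c(Aₙ) = 0. By Lemma 1, layer h has load N. Thus c ≤ 1 on every layer, and c < 1 on layers h − 2 and h − 1.

Let H be residual. Since 3 ∤ n, Lemma 2 gives |H| ≤ Mₙ. At most half the elements of H are odd, so

$$c(H)\le\frac{M_n}{2\,n!}\sum_gp(g)z(g).$$

Suppose that n ≥ 20. We have $b_h\ge b_{k+2}>2b_k$, so $b_k<N$. Therefore

$$\sum_gp(g)z(g)\le nN+\tfrac8{27}n^3N\le\tfrac13n^3N.$$

Since $N=n!/(2\,h!^2)$, Lemma 2 gives $c(H)\le\frac23h^3M_n/h!^2<1$.

If n = 16, then $2\,n!/M_n=4054050$, whereas

$$\sum_gp(g)z(g)\le16\cdot6435+140\cdot7280+303\cdot7248=3318304.$$

So again c(H) < 1.

Now let 𝒞 be a cover of minimum size. We may assume that it consists of maximal subgroups. If Aₙ ∈ 𝒞, then Lemma 3 gives

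$$|\mathcal C|-1\ge\sum_{H\in\mathcal C}c(H)\ge s-1.$$

If Aₙ ∉ 𝒞, let a be the odd member of {h − 2, h − 1}. By Lemma 1(c), a permutation of type (a, n − a) lies in a member of 𝒞 that is residual or in layer a. That member has c < 1, so

$$|\mathcal C|>\sum_{H\in\mathcal C}c(H)\ge s-1.$$

In both cases |𝒞| ≥ s, as required.

It remains to prove Proposition 4. For disjoint nonempty sets B and C with B ∪ C ≠ Ω, let g(B,C) denote any permutation with three cycles, supported on B, C and Ω∖(B ∪ C).

### 4.3. The case n = 3k + 2

Here k ≥ 6 is even, h = 3k/2 + 1 ≥ k + 4, and $b_{k+1}=2b_k$.

Partition Ω into sets $B_k,C,D$ of sizes k, k + 1, k + 1. Put J = {1, …, k − 1}∖{k/2}. For each i ∈ J choose an i-subset $B_i$ of $B_k$. Define a certificate as follows.

- The subgroups $X_{B_k},X_C,X_D$ each have price $b_k$.
- For i ∈ J, the subgroup $X_{B_i}$ has price $b_i$.
- The test $g(B_k,C)$ has penalty $b_k$.
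- For i ∈ J, the tests $g(B_i,C)$ and $g(B_i,D)$ each have penalty $b_i$.

The cycle types (i, k + 1, 2k + 1 − i) of these tests are good, because k + 1 is odd and i ≠ k/2. For i ∈ J, the stabilizer of the third cycle lies in layer min(2k + 1 − i, k + 1 + i), which is between k + 2 and h − 1.

This certificate has value $b_k+\sum_{i\in J}b_i$. Indeed, if both $X_C$ and $X_D$ are bought, the cost is at least $2b_k$, which suffices by (1). Otherwise we may assume by symmetry that $X_C$ is not bought. Then each i ∈ J contributes $b_i$, through $X_{B_i}$ or $g(B_i,C)$. A further $b_k$ is contributed by $X_{B_k}$, $X_D$ or $g(B_k,C)$.

Add a simple certificate of the good type (k/2, k + 3, h − 2), with penalty $b_{k/2}$. The total value is then $\sum_{i=1}^kb_i=s-1-N$.

By (2) and Lemma 1(b), each layer i ≤ k has load $b_i$, and layer k + 1 has load $2b_k=b_{k+1}$. Layers k + 2, …, h − 1 together have load at most $2\sum_{i<k}b_i<b_{k+1}$. These layers include h − 2 and h − 1. The total penalty is less than $3b_k$. This proves Proposition 4 in this case.

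### 4.4. The case n = 3k + 1

Here k ≥ 5 is odd and h = (3k + 1)/2 ≥ k + 3. Identify Ω with ℤ/nℤ, and put

$$P_x=\{x,\dots,x+k-1\},\qquad Q_x=\{x,\dots,x+k-2\},\qquad u=\frac{b_k}{(2k+2)n}=\frac{b_{k-1}}{kn}.$$

The *circle certificate* contains the following items for every x ∈ ℤ/nℤ.

| Item | Price or penalty |
|---|---|
| subgroup $X_{P_x}$ | (2k + 2)u |
| subgroup $X_{Q_x}$ | ku |
| test (i): $g(P_x,P_{x+k})$ | (2k + 2)u |
| test (ii): $g(P_x,P_{x+k+1})$ | (k + 1)u |
| tests (iii): $g(P_x,Q_{x+t})$ for t ∈ {k, k+1, 2k+1, 2k+2} | ku each |

The tests have the good types (k, k, k + 1) and (k − 1, k, k + 2).

**Lemma 5.** *The circle certificate has value $b_k$.*

*Proof.* If a test of kind (i) is uncovered, buying one of its two priced subgroups does not increase the cost. If a test of kind (iii) is uncovered, the same holds for buying its subgroup $X_{Q_{x+t}}$. So we may assume that all tests of kinds (i) and (iii) are covered.

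Let U be the set of x for which $X_{P_x}$ is not bought. If U is empty, the cost is at least $(2k+2)nu=b_k$. So assume that U is nonempty. By the tests (i), no two elements of U differ by k. Put

$$S=U\cup(U+k+1)=U\cup(U-2k).$$

*We claim that |S| ≤ 2k.* Let y ∈ S, so that y ∈ U or y + 2k ∈ U.

- If y ∈ U, then neither y − k nor y + k is in U, so y − k ∉ S.
- If y + 2k ∈ U, then neither y + k nor y + 3k is in U, so y + k ∉ S.

Hence each of the n triples {y − k, y, y + k} contains at most two points of S. This gives 3|S| ≤ 2n = 6k + 2, proving the claim.

Let ρ be the number of maximal runs of cyclically consecutive residues in S. *We claim that ρ ≥ 2.* Every point of S has another point of S at cyclic distance k + 1. But if S were a single run of at most 2k points, a middle point would be within distance k of all the others. This proves the claim.

The number of uncovered tests of kind (ii) is |U ∩ (U + k + 1)| = 2|U| − |S|. By the tests (iii), $X_{Q_y}$ is bought for every y in

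$$U+\{k,\,k+1,\,2k+1,\,2k+2\}=(S\cup(S+1))+k.$$

This set has |S| + ρ elements. The cost divided by u is therefore at least

$$(2k+2)(n-|U|)+(k+1)(2|U|-|S|)+k(|S|+\rho)=(2k+2)n+k\rho-|S|.$$

By the two claims, this is at least (2k + 2)n. ∎

Put i₀ = (k − 3)/2. For 1 ≤ i ≤ k − 2, add a simple certificate with penalty $b_i$ and the following cycle type:

- (i, k + 2, 2k − 1 − i) if i ≠ i₀;
- (i₀, k + 4, h − 2) if i = i₀ and k ≥ 9;
- (1, 6, 9) if i = i₀ and k = 5.

If k = 7, that is, n = 22, add nothing for i₀ = 2. All these types are good, since 2k − 1 − i = h only for i = i₀. The total value is s − 1 − N.

We now compute loads from (2). Each layer i ≤ k has load at most $b_i$.

Layer k + 1 receives $\frac32b_k$ from the tests (i) and (ii). Among the simple certificates, it receives load only from i = k − 2 and, when k = 5, from i = 1. By (1), its load is at most

$$\tfrac32b_k+b_{k-2}+b_1<\left(\tfrac32+\tfrac14+\tfrac1{16}\right)b_k<\tfrac{11}6b_k\le\tfrac{2k+1}{k+1}\,b_k=b_{k+1}.$$

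Layers k + 2, …, h − 1 together have load at most

$$4b_{k-1}+2\sum_{i\le k-2}b_i<6b_{k-1}<\tfrac{4(2k+1)}{k+2}\,b_{k-1}=b_{k+2}.$$

So the load inequality is strict for every layer from k + 1 to h − 1, including h − 2 and h − 1.

The total penalty is less than $\frac32b_k+5b_{k-1}<4b_k$. For n = 16, the tests of type (4,5,7) have total penalty $4b_4=7280$. The others have total penalty $\frac32b_5+b_1+b_2+b_3=7248$.

This completes the proofs of Proposition 4 and Theorem A. ∎

## 5. Proof of Theorem B

Let n = 3k + r be even and large, and put m = k − r. Note that k is odd if r = 1 and even otherwise.

### 5.1. The upper bound

Suppose that proper subgroups are given nonnegative weights so that every permutation lies in subgroups of total weight at least 1. Summing over the elements of a pairwise generating set shows that ω(Sₙ) is at most the sum of all the weights.

Give weight 1 to Aₙ and to every member of layers 1, …, m − 1 and h. A permutation in none of these subgroups has all its cycles of length at least m. Since 5m > n, Lemma 1(d) shows that it has exactly three cycles, two of them of odd length.

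**r = 0.** There is no such permutation, because k is even.

**r = 1.** The possible types are (k, k, k+1) and (k−1, k, k+2). Give weight 1/2 to every member of layers k − 1 and k.

**r = 2.** The possible types are

$$(k-2,k-1,k+5),\quad(k-2,k+1,k+3),\quad(k-1,k-1,k+4),$$
$$(k-1,k,k+3),\quad(k-1,k+1,k+2),\quad(k,k+1,k+1).$$

Give weight 2/3 to every member of layers k − 2 and k − 1, and weight 1/3 to every member of layers k and k + 1. Here $b_k+b_{k+1}=3b_k$.

In each case every permutation receives weight at least 1. The integer part of the total weight is the number in Theorem B.

### 5.2. Choosing the supports of the cycles

We use the following form of Baranyai's theorem [3]; see Colbourn, Fan and Horsley [6].

> Suppose that in a list of integer partitions of n, each integer i occurs as a part at most $\binom ni$ times in total. Then there are set partitions of Ω with these part sizes such that no subset of Ω is used twice.

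Say that a set partition *uses* the subgroups $X_B$, where B runs over its parts.

**Lemma 6.** *There is a family consisting of $\sum_{i=1}^{m-1}b_i+t_n$ partitions of Ω into three parts of good type, and one partition into two parts of distinct odd sizes, such that no two of these partitions use a common subgroup.*

*Proof.* For 3 ≤ i < m, let $\lambda_i=(i,a_i,a_i')$ be the triple with sum n, not all even, in which $a_i'-a_i\ge0$ is least. These types are also used in [17]. We have $a_i'-a_i\le2$, and so

$$\tfrac{n-i}2-1\le a_i\le a_i'<h.$$

Start a list with $b_i$ copies of $\lambda_i$ for each such i. We extend it and check the hypothesis of Baranyai's theorem, using (1).

**r = 0.** Add nothing. We have $\lambda_{k-1}=(k-1,k,k+1)$ and $\lambda_{k-2}=(k-2,k+1,k+1)$, while $a_i\ge k+1$ for smaller i. The part k occurs $b_{k-1}$ times. Parts larger than k occur fewer than $3b_{k-1}<b_{k+1}$ times in total.

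**r = 1.** Here all $a_i\ge k+1$. Add $b_{k-1}$ copies of (k−1, k, k+2) and $\lfloor(b_k-b_{k-1})/2\rfloor$ copies of (k, k, k+1). This adds tₙ triples. The parts k − 1 and k occur at most $b_{k-1}$ and $b_k$ times respectively. The total number of larger parts is less than

$$\tfrac12b_k+\tfrac52b_{k-1}<\tfrac74b_k\le b_{k+1}.$$

**r = 2.** Here all $a_i\ge k+2$. Put $y=\lceil(b_{k-2}+b_{k-1})/3\rceil\le b_{k-1}$ and add the following triples.

| Type | Number of copies |
|---|---|
| (k−2, k+1, k+3) | $b_{k-2}$ |
| (k−1, k, k+3) | $y$ |
| (k−1, k+1, k+2) | $b_{k-1}-y$ |
| (k, k+1, k+1) | $b_k-y$ |

This adds $b_{k-2}+b_{k-1}+b_k-y=t_n$ triples. Each j ∈ {k − 2, k − 1, k} occurs $b_j$ times. The part k + 1 occurs

$$2b_k+b_{k-2}+b_{k-1}-3y\le b_{k+1}$$

times. Larger parts occur at most $2\sum_{i<k}b_i<b_{k+2}$ times in total.

So Baranyai's theorem applies in all three cases. All parts have size less than h, so distinct parts have distinct stabilizers.

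It remains to supply $b_1+b_2$ further triples and the partition with two parts. Let a be the odd member of {h − 4, h − 3}. For each set B of size 1 or 2 in turn, choose an a-set C disjoint from B such that neither $X_C$ nor $X_{B\cup C}$ has been used. Add the partition {B, C, Ω∖(B ∪ C)}, which has good type.

Such a choice is always possible. At every stage only $O(b_k)=O(1.9^n)$ subgroups have been used, and each excludes at most one C. There are at least $\binom{n-2}a=2^{n-o(n)}$ candidates.

Finally, choose an unused $X_C$ in layer a, and add {C, Ω∖C}. ∎

Every part in this construction has size at most h + 4.

### 5.3. Choosing the permutations

Let V consist of the partitions just constructed and the N *bisections*, that is, the partitions into two parts of size h. Then |V| is the number in Theorem B, and |V| ≤ 2ⁿ.

For a bisection v, let $\Pi_v$ be the set of n-cycles stabilizing v. For any other v ∈ V, let $\Pi_v$ be the set of permutations whose cycle supports are the parts of v. These sets are pairwise disjoint, and

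$$|\Pi_v|\ge\frac{n!}{n^33^n}\ \text{ for all }v,\qquad|\Pi_v|=\frac{(n-1)!}N\ge\frac{n!}{n2^n}\ \text{ for bisections}.\tag{3}$$

Choose $g_v\in\Pi_v$ uniformly and independently. Exactly one of the $g_v$ is even. By Lemmas 1 and 6, no subgroup $X_B$ contains two of them. It remains to ensure that no residual subgroup contains two of them.

**Lemma 7.** *Uniformly over residual subgroups H,*

$$\sum_{v\in V}\Pr(g_v\in H)\le n^{O(1)}(3/4)^n .$$

*Proof.* Suppose first that H is not the stabilizer of three blocks. By disjointness, (3) and Lemma 2, the sum is at most $n^33^nM_n/n!$. Stirling's formula gives $M_n/n!\le n^{O(1)}4^{-n}$, as required.

Now let H be the stabilizer of three blocks. Then n = 3k with k even, and $|H|/n!\le n^{O(1)}3^{-n}$. By disjointness and (3), the bisections contribute at most $n^{O(1)}(2/3)^n$.

For any other v we argue as in [8]. Let $g\in\Pi_v\cap H$. If g fixed all three blocks, it would have type (k,k,k), which is not good. If g interchanged two blocks, its cycles of even length would cover at least 2k points. This is impossible, because g has at most one such cycle, and its length is at most h + 4 < 2k.

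So g permutes the blocks cyclically. Each part B of v therefore meets each block in |B|/3 points, and

$$\Pr(g_v\in H)\le2\prod_{B\in v}\frac{\bigl((|B|/3)!\bigr)^3}{(|B|-1)!}\le n^{O(1)}3^{-n}.$$

Summing over at most 2ⁿ indices v completes the proof. ∎

Write G = Sₙ. For a residual subgroup H, the number of conjugates of H containing a given element g is

$$|G:H|\,\frac{|g^G\cap H|}{|g^G|}\le z(g).$$

For $g\in\Pi_v$ we have z(g) ≤ n³. By Liebeck and Shalev [12], Sₙ has (1/2 + o(1))n conjugacy classes of maximal subgroups. So every element of every $\Pi_v$ lies in O(n⁴) residual subgroups.

For distinct v, v′ ∈ V, let $E_{vv'}$ be the event that $g_v$ and $g_{v'}$ lie in a common residual subgroup. Condition on $g_v$ and apply Lemma 7 to each residual subgroup containing it. For large n this gives

$$\sum_{v'\ne v}\Pr(E_{vv'})\le n^{O(1)}(3/4)^n\le\tfrac18\qquad\text{for every }v\in V.\tag{4}$$

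Call two of these events adjacent if they share an index. Each event is mutually independent of all the other events not adjacent to it. The Local Lemma [2, Lemma 5.1.1] says that all the events can be avoided if there are numbers $x_E\in[0,1)$ with

$$\Pr(E)\le x_E\prod_{E'\text{ adjacent to }E}(1-x_{E'}).$$

Take $x_E=2\Pr(E)$. By (4), the product is at least $1-2(\frac18+\frac18)=\frac12$, so the condition holds.

Hence the $g_v$ can be chosen so that no two lie in a common maximal subgroup. They form a pairwise generating set of size |V|. This proves Theorem B. ∎
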